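\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\cof}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Pat}{Pat}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WRP}{\mathsf{WRP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\PII}{\mathrm{PII}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sel}{\mathsf{s}}
\newcommand{\game}[2]{\mathbf{G}^{\mathbf{Nm}}_F(#1,#2)}

\title[Reflection at uncountable cofinality]{Reflecting stationary sets at uncountable cofinality by Namba games}
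\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZFC$ that for every finite $n\geq 2$, the weak reflection principle $\WRP(\omega_{n+1})$ implies the reflection principle $\RP(\omega_n)$. Thus, below $\aleph_\omega$, reflection of stationary sets to arbitrary sets of size $\aleph_1$ already gives reflection to sets of cofinality $\omega_1$, whatever the value of $2^{\omega_1}$. By a theorem of Krueger, $\WRP(\omega_2)$ does not suffice for $\RP(\omega_2)$. The proof combines the Namba games with promises from \cite{dbv} with an almost disjointness argument of Shelah. Above $\aleph_\omega$ we obtain a partial result only.
\end{abstract}

\maketitle

\subsection*{Acknowledgements}
The main tool is adapted from De Bondt and Veli\v{c}kovi\'c \cite{dbv}, who build on Foreman and Magidor \cite{fm}; games of this type also occur in \cite{velickovic}. Lemma~\ref{lem:shelah} is the counting argument from Shelah's theorem on changes of cofinality that preserve a successor cardinal \cite[Lemma VII.4.9]{shelah}. The device of excluding countable cofinality by making the suprema of a model carry information is known, see for instance \cite{ft,sakai-ssr}.

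\section{Preliminaries}

We begin with the terminology for reflection.

\begin{notation}
The set of countable subsets of $X$ is denoted by $[X]^\omega$. A \emph{filtration} of a set $X$ of size $\aleph_1$ is a continuous $\subseteq$-increasing sequence $(X_\alpha:\alpha<\omega_1)$ of countable sets with union $X$. For an ordinal $\theta$, a set $S\subseteq[\theta]^\omega$ \emph{reflects to} $X$ if
\[\omega_1\subseteq X\subseteq\theta,\qquad |X|=\aleph_1,\qquad S\cap[X]^\omega\text{ is stationary in }[X]^\omega.\]
The last clause says that $X_\alpha\in S$ for stationarily many $\alpha$. It does not depend on the filtration, because any two filtrations of $X$ agree on a club.
\end{notation}

The following principles go back to \cite{fms}.

\begin{definition}
Let $\lambda\geq\omega_2$ be regular.
\begin{itemize}
\item $\WRP(\lambda)$ says that every stationary $S\subseteq[\lambda]^\omega$ reflects to some $X$.
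\item $\RP(\lambda)$ says that every stationary $S\subseteq[\lambda]^\omega$ reflects to some $X$ with $\cof(\otp X)=\omega_1$.
\end{itemize}
$\WRP$ and $\RP$ assert these statements for all regular $\lambda\geq\omega_2$.
\end{definition}

The comparison of the two principles is an old problem, see \cite[Section 4.2.3]{honzik}. K\"onig, Larson and Yoshinobu \cite{kly} proved that $\WRP(\omega_2)$ implies $\RP(\omega_2)$ if $2^{\omega_1}=\omega_2$. Foreman and Todor\v{c}evi\'c \cite{ft} obtained reflection to sets of cofinality $\omega_1$ from the simultaneous reflection of three stationary sets. In the other direction, following work of Sakai \cite{sakai-partial}, Krueger \cite{krueger} proved that $\WRP(\omega_2)+\neg\RP(\omega_2)$ is consistent, and Usuba \cite{usuba} showed that a weakly compact cardinal is enough for this. These results leave open whether $\RP(\omega_2)$ follows from $\WRP$. Theorem~\ref{thm:main} shows that it does, and that so does every $\RP(\omega_n)$.

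Stationary sets remain stationary when they are lifted to a larger set or projected to a smaller one. Consequently $\WRP(\theta)$ implies $\WRP(\lambda)$ for $\lambda\leq\theta$. We also use Todor\v{c}evi\'c's theorem that $\WRP(\omega_2)$ implies $2^\omega\leq\omega_2$ (see \cite[Example 3.2]{fjz}), and the Gale--Stewart theorem that closed games of length $\omega$ are determined.

The objects listed next stay the same for the rest of the note.

\begin{notation}\label{not:fixed}$\,$
\begin{enumerate}
\item $\lambda\geq\omega_2$ is a regular cardinal with $\lambda^\omega=\lambda$.
\item For $\beta<\lambda^+$, the map $e_\beta:|\beta|\to\beta$ is a bijection.
\item For $\eta<\lambda$ of cofinality $\omega$, the set $c_\eta\subseteq\eta$ is cofinal of order type $\omega$.
\item $(E_\delta:\delta<\omega_1)$ is a sequence of pairwise disjoint stationary subsets of $\{\beta<\lambda^+:\cof(\beta)=\omega\}$.
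\item $(A_\xi:\xi<\lambda^+)$ is a sequence of unbounded subsets of $\lambda$ whose pairwise intersections are bounded.
\item For $\gamma<\lambda^+$, the function $g_\gamma:\gamma\to\lambda$ is such that the sets $A_\xi\setminus g_\gamma(\xi)$, for $\xi<\gamma$, are pairwise disjoint.
\end{enumerate}
\end{notation}

The sequence in (5) exists because $\lambda$ is regular. To get $g_\gamma$, let $g_\gamma(e_\gamma(i))$ be a strict upper bound of $\bigcup_{j<i}(A_{e_\gamma(i)}\cap A_{e_\gamma(j)})$.

\begin{definition}
A set $X\subseteq\lambda^+$ is \emph{nice} if $\omega\subseteq X$ and $X$ is closed under the partial functions
\[\beta\mapsto\beta+1,\qquad(\beta,\zeta)\mapsto e_\beta(\zeta),\qquad(\beta,\gamma)\mapsto e_\beta^{-1}(\gamma),\qquad(\gamma,\xi)\mapsto g_\gamma(\xi).\]
For $F:(\lambda^+)^{<\omega}\to\lambda^+$, let $\Hull_F(X)$ be the least nice superset of $X$ that is closed under $F$.
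\end{definition}

The countable nice sets form a club both in $[\lambda]^\omega$ and in $[\lambda^+]^\omega$. If $X$ is nice, then so is $X\cap\lambda$. A nice set has no largest element. If $x$ is countable and nice, then $x\cap\omega_1$ is an ordinal, which we denote by $\delta_x$. If a family of nice sets reflects to $X$, then $X$ is nice, since each of its finite subsets is contained in a nice subset of $X$.

\begin{lemma}\label{lem:end}
If $M\subseteq M'$ are nice and $M\cap\lambda=M'\cap\lambda$, then $M$ is an initial segment of $M'$.
\end{lemma}

\begin{proof}
Let $\gamma\in M'$ and $\gamma<\beta\in M$. Then $e_\beta^{-1}(\gamma)\in M'\cap\lambda\subseteq M$, so $\gamma\in M$.
\end{proof}

\section{Games}

In the Namba games of \cite{dbv}, the second player adds arbitrarily large ordinals to a countable model, leaves its trace on $\omega_1$ unchanged, and keeps certain promises about its suprema. Here the trace on all of $\lambda$ is left unchanged, and the promises bound the order types of certain subsets of the model. We first describe these subsets.

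\subsection{Markers}

\begin{definition}
A \emph{marker} is a nonempty countable set $K\subseteq\lambda$ without a largest element. For a marker $K$, put
\[Y(K)=\{\xi<\lambda^+:A_\xi\cap K\text{ is cofinal in }K\}.\]
\end{definition}

\begin{lemma}[after {\cite[Lemma VII.4.9]{shelah}}]\label{lem:shelah}
Let $K$ be a marker and let $H$ be nice with $H\cap\lambda\subseteq\sup K$. Then $Y(K)\cap H\cap\gamma$ is countable for every $\gamma\in H$.
\end{lemma}

\begin{proof}
If $\xi\in Y(K)\cap H\cap\gamma$, then $g_\gamma(\xi)\in H\cap\lambda$, so $g_\gamma(\xi)<\sup K$. Hence $K$ meets $A_\xi\setminus g_\gamma(\xi)$. These sets are pairwise disjoint and $K$ is countable.
\end{proof}

We will later apply Fodor's lemma to markers. For this, a marker has to be computed from a countable set $x$ and finitely many of its elements, in a way that settles down as $x$ runs through a filtration.

\begin{definition}
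A \emph{selector} is a function $\sel$ that assigns a countable set $\sel(x,a)\subseteq\lambda$ to every countable nice $x\subseteq\lambda$ and every $a\in x^{<\omega}$.

Let $Z\subseteq\lambda$ be nice of size $\aleph_1$, with filtration $(Z_\alpha:\alpha<\omega_1)$. We call $\sel$ \emph{stable on $Z$} if for every $a\in Z^{<\omega}$ there is a set $\sel(Z,a)$ such that $\sel(Z_\alpha,a)=\sel(Z,a)$ for club many $\alpha$.
\end{definition}

\begin{definition}\label{def:adequate}
A \emph{test} is a pair $(\vec B,r)$, where $\vec B=(B_m:m<\omega)$ is a sequence of unbounded subsets of $\lambda$ and $r:[\lambda]^\omega\to\omega_1$. A countable nice $x\subseteq\lambda$ \emph{passes the test with $\sel$} if there is $a\in x^{<\omega}$ such that the set $K=\sel(x,a)$ satisfies
\begin{itemize}
\item $K\subseteq\sup x$,
\item $B_m\cap K$ is cofinal in $\sup x$ for every $m<\omega$,
\item $r(K)<\delta_x$.
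\end{itemize}
Note that such a $K$ is a marker and $\sup K=\sup x$.

Let $S\subseteq[\lambda]^\omega$ be a stationary family of nice sets. A finite set $\cS$ of selectors is \emph{adequate for $S$} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{ad:stable} Whenever $S$ reflects to a set $Z$ with $\cof(\sup Z)=\omega$, some $\sel\in\cS$ is stable on $Z$.
\item\label{ad:test} For every test, stationarily many $x\in S$ pass it with every $\sel\in\cS$.
\end{enumerate}
\end{definition}

\subsection{A Namba game with promises}

\begin{definition}
A \emph{promise} is a finite set $w$ of pairs $(K,\rho)$, where $K$ is a marker and $\rho<\omega_1$. Given a promise $w$, a countable nice $x\subseteq\lambda$ and a function $F:(\lambda^+)^{<\omega}\to\lambda^+$, the game $\game{x}{w}$ has the following rules.

In round $m<\omega$, player $\PI$ names an ordinal $\nu_m<\lambda^+$ and player $\PII$ replies with an ordinal $\xi_m\in\lambda^+\setminus\nu_m$. Put
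\[M_m=\Hull_F(x\cup\{\xi_0,\dots,\xi_m\}).\]
The reply is \emph{legal} if $M_m\cap\lambda=x$ and, for every $(K,\rho)\in w$,
\[\xi_m\in Y(K)\qquad\text{and}\qquad\otp(Y(K)\cap M_m)\leq\rho.\]
$\PII$ wins if all her replies are legal.
\end{definition}

This game is closed for $\PII$, hence determined. As in the corresponding lemma of \cite{fm,dbv}, we find a game that $\PII$ wins by defeating many strategies for $\PI$ at once.

\begin{lemma}[Winning lemma]\label{lem:winning}
Let $\cS$ be adequate for $S$ and let $F:(\lambda^+)^{<\omega}\to\lambda^+$. Then there are $x\in S$ and, for each $\sel\in\cS$, a sequence $a_\sel\in x^{<\omega}$ and an ordinal $\rho_\sel<\delta_x$ such that
\[w=\{(\sel(x,a_\sel),\rho_\sel):\sel\in\cS\}\]
is a promise and $\PII$ has a winning strategy in $\game{x}{w}$.
\end{lemma}

\begin{proof}
Let $I$ be the set of all pairs $(x,w)$ for which $\PI$ has a winning strategy in $\game{x}{w}$. For each of them pick such a strategy $\Sigma_{x,w}$, viewed as a function from $(\lambda^+)^{<\omega}$ to $\lambda^+$ that is applied to the earlier replies of $\PII$. Since $\lambda^\omega=\lambda$, we have $|I|\leq\lambda$. We can therefore choose $\xi_m<\lambda^+$ by recursion on $m$ so that
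\begin{enumerate}
\item\label{w:beat} $\xi_m\geq\Sigma_{x,w}(\xi_0,\dots,\xi_{m-1})$ for all $(x,w)\in I$,
\item\label{w:bound} $\Hull_F(\lambda\cup\{\xi_0,\dots,\xi_{m-1}\})\subseteq\xi_m$.
\end{enumerate}
Write $\Xi=\{\xi_m:m<\omega\}$, and for $\eta<\lambda$ put $H_\eta=\Hull_F(\eta\cup\Xi)$. By (\ref{w:bound}), $\Xi$ is cofinal in $H_\eta$. The set
\[C=\{\eta<\lambda:H_\eta\cap\lambda=\eta\}\]
is a club in $\lambda$.

Suppose that $K$ is a marker with $\sup K=\eta\in C$. By Lemma~\ref{lem:shelah}, the set $Y(K)\cap H_\eta\cap\xi_m$ is countable for every $m$. Hence $Y(K)\cap H_\eta$ is countable, and we let $r(K)$ be its order type. For all other $K\in[\lambda]^\omega$ put $r(K)=0$. We have now defined a test $((A_{\xi_m}:m<\omega),r)$.

Club many $x\in[\lambda]^\omega$ satisfy
\[\sup x\in C\qquad\text{and}\qquad\Hull_F(x\cup\Xi)\cap\lambda=x.\]
By \ref{def:adequate}\ref{ad:test}, one of these belongs to $S$ and passes our test with every $\sel\in\cS$. Fix such an $x$ together with witnesses $a_\sel$, and put
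\[\eta=\sup x,\qquad K_\sel=\sel(x,a_\sel),\qquad\rho_\sel=r(K_\sel)<\delta_x.\]
Let $w=\{(K_\sel,\rho_\sel):\sel\in\cS\}$. We claim that $(x,w)\notin I$, which by determinacy proves the lemma.

Suppose that $(x,w)\in I$. By (\ref{w:beat}), there is a run of $\game{x}{w}$ in which $\PI$ follows $\Sigma_{x,w}$ and $\PII$ plays $\xi_0,\xi_1,\dots$. In this run
\[x\subseteq M_m\subseteq\Hull_F(x\cup\Xi)\subseteq H_\eta\]
for every $m$. It follows that $M_m\cap\lambda=x$ and that
\[\otp(Y(K_\sel)\cap M_m)\leq\otp(Y(K_\sel)\cap H_\eta)=\rho_\sel.\]
Moreover $\xi_m\in Y(K_\sel)$, because $A_{\xi_m}\cap K_\sel$ is cofinal in $\eta$. So every reply of $\PII$ is legal, and $\Sigma_{x,w}$ is not winning. This is a contradiction.
\end{proof}

The run used in this proof gives no control over the supremum of the final model. A winning strategy does.

\begin{lemma}[Steering lemma]\label{lem:steering}
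Suppose that $\PII$ has a winning strategy in $\game{x}{w}$, and let $\delta<\omega_1$. Then there is a countable nice $M\subseteq\lambda^+$, closed under $F$, such that
\begin{enumerate}
\item $M\cap\lambda=x$,
\item $\sup M\in E_\delta$,
\item for every $(K,\rho)\in w$, the set $Y(K)\cap M$ is cofinal in $M$ and has order type at most $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a winning strategy for $\PII$. Since $E_\delta$ is stationary, there is $\beta\in E_\delta$ above $\lambda$ such that $\Hull_F(\beta)=\beta$ and $\Sigma$ answers every finite sequence of ordinals below $\beta$ with an ordinal below $\beta$. Let $\PI$ play a sequence cofinal in $\beta$ against $\Sigma$, and put $M=\bigcup_m M_m$.

Then $M$ is nice and closed under $F$, and $M\cap\lambda=x$. We have $M\subseteq\beta$, and the replies $\xi_m$ are cofinal in $\beta$. Thus $\sup M=\beta$, and $Y(K)\cap M$ is cofinal in $M$ for $(K,\rho)\in w$. Finally, each $M_m$ is an initial segment of $M$ by Lemma~\ref{lem:end}, so
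\[\otp(Y(K)\cap M)=\sup_{m<\omega}\otp(Y(K)\cap M_m)\leq\rho.\qedhere\]
\end{proof}

\section{Lifting a stationary set}

In this section $S\subseteq[\lambda]^\omega$ is a stationary family of nice sets and $\cS$ is adequate for $S$. We use the game to lift $S$ to a stationary subset of $[\lambda^+]^\omega$ that cannot reflect to any set whose trace on $\lambda$ has countable cofinality.

\begin{definition}\label{def:T}
Let $T(S,\cS)$ be the set of all countable nice $M\subseteq\lambda^+$ for which, writing $x=M\cap\lambda$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item\label{T:S} $x\in S$,
\item\label{T:sup} $\sup M\in E_{\delta_x}$,
\item\label{T:mark} for every $\sel\in\cS$ there is $a\in x^{<\omega}$ such that $K=\sel(x,a)$ is a marker and $Y(K)\cap M$ is a cofinal subset of $M$ of order type less than $\delta_x$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:stationary}
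The set $T(S,\cS)$ is stationary in $[\lambda^+]^\omega$.
\end{proposition}

\begin{proof}
Given $F:(\lambda^+)^{<\omega}\to\lambda^+$, take $x$ and $w$ from the Winning lemma. The Steering lemma, applied with $\delta=\delta_x$, produces an element of $T(S,\cS)$ that is closed under $F$.
\end{proof}

Clause \ref{T:sup} will force a reflecting set to have uncountable cofinality. If its trace on $\lambda$ had countable cofinality, clause \ref{T:mark} would force the opposite.

\begin{proposition}\label{prop:reflect}
Suppose that $T(S,\cS)$ reflects to $X$, and let $Z=X\cap\lambda$. Then $S$ reflects to $Z$, and $\cof(\sup Z)=\omega_1$.
\end{proposition}

\begin{proof}
The sets $X$ and $Z$ are nice. Fix a filtration $(X_\alpha:\alpha<\omega_1)$ of $X$ and put $Z_\alpha=X_\alpha\cap\lambda$. This is a filtration of $Z$. The set
\[B=\{\alpha<\omega_1:X_\alpha\in T(S,\cS)\text{ and }X_\alpha\cap\omega_1=\alpha\}\]
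is stationary, so $S$ reflects to $Z$ by \ref{T:S}. By \ref{T:sup}, we have $\sup X_\alpha\in E_\alpha$ for $\alpha\in B$. Hence
\begin{equation}\label{eq:distinct}
\text{the ordinals }\sup X_\alpha,\text{ for }\alpha\in B,\text{ are pairwise distinct.}
\end{equation}

Suppose towards a contradiction that $\cof(\sup Z)=\omega$. By \ref{def:adequate}\ref{ad:stable}, some $\sel\in\cS$ is stable on $Z$. For $\alpha\in B$, let $a_\alpha\in Z_\alpha^{<\omega}$ witness \ref{T:mark} for $\sel$ and $X_\alpha$, and put
\[\rho_\alpha=\otp\bigl(Y(\sel(Z_\alpha,a_\alpha))\cap X_\alpha\bigr)<\alpha.\]
Every $\alpha\in B$ is a limit ordinal, so $a_\alpha\in Z_\beta^{<\omega}$ for some $\beta<\alpha$. By Fodor's lemma and the countability of each $Z_\beta$, the pair $(a_\alpha,\rho_\alpha)$ has a constant value $(a,\rho)$ on a stationary set $B'\subseteq B$. Since $\sel$ is stable on $Z$, we may intersect $B'$ with a club and assume that $\sel(Z_\alpha,a)$ has a constant value $K$ on $B'$.

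Let $Y=Y(K)\cap X$. For every $\alpha\in B'$, the set $Y\cap X_\alpha$ is cofinal in $X_\alpha$ and has order type $\rho$. If $Y$ were uncountable, its first $\rho+1$ elements would lie in $X_\alpha$ for some $\alpha\in B'$, which is impossible. So $Y$ is countable, and $Y\subseteq X_\alpha$ for all sufficiently large $\alpha\in B'$. For all these $\alpha$ we get $\sup X_\alpha=\sup Y$, contradicting \eqref{eq:distinct}.

As $Z$ has size $\aleph_1$ and no largest element, we conclude that $\cof(\sup Z)=\omega_1$.
\end{proof}

Propositions \ref{prop:stationary} and \ref{prop:reflect} together give:

\begin{corollary}\label{cor:adequate}
Assume $\WRP(\lambda^+)$. If some finite set of selectors is adequate for $S$, then $S$ reflects to a set $Z$ with $\cof(\otp Z)=\omega_1$.
\end{corollary}

\section{The cofinality of the smaller cardinals}

It remains to find adequate selectors. In this section $\lambda=\omega_n$, where $2\leq n<\omega$. The selector that fits a set $Z$ depends on the cofinalities of the traces of $Z$ on the cardinals $\omega_k$, and we will need to deal with several such patterns simultaneously.

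\begin{notation}
Let $Z\subseteq\omega_n$ be nice, with $|Z|\leq\aleph_1$. Define
\[\pat(Z)=\{k:2\leq k\leq n\text{ and }\cof(\sup(Z\cap\omega_k))=\omega\}.\]
For $k\in\pat(Z)$ and $\eta=\sup(Z\cap\omega_k)$, put
\[L_k(Z)=\{\min(Z\setminus\beta):\beta\in c_\eta\}.\]
This is a countable cofinal subset of $Z\cap\omega_k$. If $Z$ is countable, then $\pat(Z)=\{2,\dots,n\}$, so $L_k(Z)$ is defined for all these $k$.
\end{notation}

\begin{definition}\label{def:sp}
For $p\subseteq\{2,\dots,n\}$, define the selector $\sel_p$ as follows. Let $x$ be countable and nice, and let $a=(a_1,\dots,a_n)$ with $a_k\in x\cap\omega_k$ for every $k$. Put $K^1=\{i:i<a_1\}$, and for $2\leq k\leq n$ put
\[K^k=\bigcup_{\beta\in L^k}e_\beta\bigl[K^{k-1}\cap|\beta|\bigr],\qquad\text{where}\quad L^k=\begin{cases}L_k(x)&\text{if }k\in p,\\ \{a_k\}&\text{if }k\notin p.\end{cases}\]
Set $\sel_p(x,a)=K^n$. For sequences $a$ of any other form, set $\sel_p(x,a)=\emptyset$.
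\end{definition}

Since $x$ is nice, induction on $k$ shows that $K^k\subseteq x\cap\omega_k$.

\begin{lemma}[Covering lemma]\label{lem:covering}
Let $Z\subseteq\omega_n$ be nice, with $\omega_1\subseteq Z$ and $|Z|=\aleph_1$, and let $p=\pat(Z)$. Then $\sel_p$ is stable on $Z$. Moreover, for every countable $u\subseteq Z$ there is $a\in Z^n$ such that
\[u\subseteq\sel_p(Z,a)\subseteq Z.\]
\end{lemma}

\begin{proof}
Let $k\in p$, and let $x\subseteq Z$ be a countable nice set with $L_k(Z)\subseteq x$. Then $x\cap\omega_k$ and $Z\cap\omega_k$ have the same supremum $\eta$, and $\min(x\setminus\beta)=\min(Z\setminus\beta)$ for $\beta\in c_\eta$. So $L_k(x)=L_k(Z)$. It follows that $\sel_p$ is stable on $Z$, and that $\sel_p(Z,a)\subseteq Z$ is computed by the recursion of Definition~\ref{def:sp} with $Z$ in place of $x$.

We show by induction on $k\leq n$ that for every countable $u\subseteq Z\cap\omega_k$ there are $a_1,\dots,a_k$ for which this recursion gives $u\subseteq K^k$. For $k=1$, take $a_1<\omega_1$ above all elements of $u$.

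Let $k\geq2$. If $k\in p$, take $a_k=0$; in this case $L^k=L_k(Z)$ is cofinal in $Z\cap\omega_k$. If $k\notin p$, then $Z\cap\omega_k$ has cofinality $\omega_1$, and we take $a_k\in Z\cap\omega_k$ above all elements of $u$. In both cases, every element of $u$ lies below some element of $L^k$. The set
\[u'=\{e_\beta^{-1}(\gamma):\beta\in L^k,\ \gamma\in u\cap\beta\}\]
is a countable subset of $Z\cap\omega_{k-1}$. By the induction hypothesis, we can choose $a_1,\dots,a_{k-1}$ so that $u'\subseteq K^{k-1}$. Then $u\subseteq K^k$.
\end{proof}

\begin{lemma}[Thinning lemma]\label{lem:thinning}
Every stationary $S\subseteq[\omega_n]^\omega$ has a stationary subset $S'$, consisting of nice sets, for which some finite set of selectors is adequate.
\end{lemma}

\begin{proof}
We may assume that $S$ consists of nice sets. For stationary $R\subseteq S$, put
\[\Pat(R)=\{\pat(Z):R\text{ reflects to }Z\text{ and }\cof(\sup Z)=\omega\}.\]
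This is a finite set, and it can only shrink when $R$ does. Choose a stationary $S'\subseteq S$ for which $|\Pat(S')|$ is least. Then
\begin{equation}\label{eq:pat}
\Pat(R)=\Pat(S')\qquad\text{for every stationary }R\subseteq S'.
\end{equation}
We show that $\cS=\{\sel_p:p\in\Pat(S')\}$ is adequate for $S'$. Clause \ref{def:adequate}\ref{ad:stable} is immediate from the Covering lemma.

For clause \ref{def:adequate}\ref{ad:test}, fix a test $(\vec B,r)$. Let $D$ be the club of those $x\in[\omega_n]^\omega$ that are closed under all the functions $\beta\mapsto\min(B_m\setminus\beta)$. For $p\in\Pat(S')$, let $R_p$ be the set of those $x\in S'\cap D$ that do not pass the test with $\sel_p$. As $\Pat(S')$ is finite, it suffices to prove that each $R_p$ is nonstationary.

Suppose that $R_p$ is stationary. By \eqref{eq:pat}, it reflects to a set $Z$ with $\pat(Z)=p$ and $\cof(\sup Z)=\omega$. Let $\eta=\sup Z$. Since $R_p\subseteq D$, the set $Z$ is closed under the functions above, so each $B_m\cap Z$ is cofinal in $\eta$. As $\cof(\eta)=\omega$, there is a countable $u\subseteq Z$ such that each $B_m\cap u$ is cofinal in $\eta$. By the Covering lemma, there is $a\in Z^n$ such that the set $K=\sel_p(Z,a)$ satisfies $u\subseteq K\subseteq Z$.

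Let $(Z_\alpha:\alpha<\omega_1)$ be a filtration of $Z$. For club many $\alpha$, the set $Z_\alpha$ is nice and
\[a\in Z_\alpha^n,\qquad\sel_p(Z_\alpha,a)=K,\qquad\sup Z_\alpha=\eta,\qquad r(K)<\delta_{Z_\alpha}.\]
Each such $Z_\alpha$ passes the test with $\sel_p$, and so does not belong to $R_p$. This contradicts the fact that $R_p$ reflects to $Z$.
\end{proof}

Putting the pieces together, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $2\leq n<\omega$.
\begin{enumerate}
\item\label{main:lift} Assume $2^\omega\leq\omega_n$. For every stationary $S\subseteq[\omega_n]^\omega$ there is a stationary $T\subseteq[\omega_{n+1}]^\omega$ such that $M\cap\omega_n\in S$ for all $M\in T$, and such that $\cof(\otp(X\cap\omega_n))=\omega_1$ for every $X$ to which $T$ reflects.
\item\label{main:rp} $\WRP(\omega_{n+1})$ implies $\RP(\omega_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
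If $2^\omega\leq\omega_n$, then $\omega_n^\omega=\omega_n$ by Hausdorff's formula, so $\lambda=\omega_n$ is as required in Notation~\ref{not:fixed}. For (\ref{main:lift}), take $S'\subseteq S$ and $\cS$ from the Thinning lemma and put $T=T(S',\cS)$. This works by Propositions \ref{prop:stationary} and \ref{prop:reflect}.

For (\ref{main:rp}), note that $\WRP(\omega_{n+1})$ implies $\WRP(\omega_2)$, and therefore $2^\omega\leq\omega_2\leq\omega_n$. Given a stationary $S\subseteq[\omega_n]^\omega$, let $T$ be as in (\ref{main:lift}), and let $X$ be a set to which $T$ reflects. Then $S$ reflects to $X\cap\omega_n$, and the order type of this set has cofinality $\omega_1$.
\end{proof}

\begin{corollary}
$\WRP(\omega_n)$ holds for all finite $n\geq2$ if and only if $\RP(\omega_n)$ holds for all finite $n\geq2$. In particular, $\WRP$ implies $\RP(\omega_n)$ for every such $n$.
\end{corollary}

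\section{An application to larger successor cardinals}

The Covering lemma descends through finitely many cardinals, and we have no substitute for it above $\aleph_\omega$. It is not needed for stationary sets that are stationary below many ordinals of countable cofinality.

\begin{proposition}\label{prop:larger}
Let $\mu$ be an infinite cardinal with $\mu^\omega=\mu$, and assume $\WRP(\mu^{++})$. Let $S\subseteq[\mu^+]^\omega$, and suppose that $S\cap[\eta]^\omega$ is stationary in $[\eta]^\omega$ for stationarily many $\eta<\mu^+$ of cofinality $\omega$. Then $S$ reflects to a set $Z$ with $\cof(\otp Z)=\omega_1$.
\end{proposition}

\begin{proof}
Put $\lambda=\mu^+$, so that $\lambda^\omega=\lambda$. Club many $\eta<\lambda$ are nice, so we may assume that $S$ consists of nice sets. The hypothesis implies that $S$ is stationary.

Let $(u_i:i<\mu)$ enumerate $[\mu]^\omega$. For nice $Z\subseteq\lambda$ with $\cof(\sup Z)=\omega$, put $L(Z)=\{\min(Z\setminus\beta):\beta\in c_{\sup Z}\}$. Define a selector by
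\[\sel(x,(i))=\bigcup_{\beta\in L(x)}e_\beta\bigl[u_i\cap|\beta|\bigr]\qquad\text{for }i\in x\cap\mu,\]
and $\sel(x,a)=\emptyset$ for all other $a$. By Corollary~\ref{cor:adequate}, it suffices to show that $\{\sel\}$ is adequate for $S$.

If $\cof(\sup Z)=\omega$ and $L(Z)\subseteq x\subseteq Z$, then $L(x)=L(Z)$. This gives clause \ref{def:adequate}\ref{ad:stable}.

For clause \ref{def:adequate}\ref{ad:test}, fix a test $(\vec B,r)$ and a function $G:\lambda^{<\omega}\to\lambda$. Choose $\eta\in(\mu,\lambda)$ of cofinality $\omega$ such that $\eta$ is closed under $G$, each $B_m\cap\eta$ is cofinal in $\eta$, and $S\cap[\eta]^\omega$ is stationary in $[\eta]^\omega$. Choose a countable $u\subseteq\eta$ such that each $B_m\cap u$ is cofinal in $\eta$. There is $i<\mu$ with
\[u_i=\{e_\beta^{-1}(\gamma):\beta\in c_\eta,\ \gamma\in u\cap\beta\}.\]
The set $K=\bigcup_{\beta\in c_\eta}e_\beta[u_i\cap|\beta|]$ then satisfies $u\subseteq K\subseteq\eta$. Take $x\in S\cap[\eta]^\omega$ that is closed under $G$ and contains $c_\eta\cup\{i,r(K)\}$. We have $\sup x=\eta$ and $L(x)=c_\eta$, so $\sel(x,(i))=K$. Also $r(K)<\delta_x$. Thus $x$ passes the test with $\sel$.
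\end{proof}

By a theorem of Shelah \cite{shelah-sch}, $\WRP$ implies that $\mu^\omega=\mu$ for every $\mu\geq\omega_2$ of uncountable cofinality. So under $\WRP$, Proposition~\ref{prop:larger} applies to all such $\mu$.

\section{Optimality}

We end by comparing Theorem~\ref{thm:main} with the known independence results. In the models of \cite{krueger,usuba}, $\WRP(\omega_2)$ holds and $\RP(\omega_2)$ fails. So for $n=2$, the hypothesis $\WRP(\omega_3)$ in Theorem~\ref{thm:main}(\ref{main:rp}) cannot be weakened to $\WRP(\omega_2)$.

These models also show that passing to the next cardinal in Theorem~\ref{thm:main}(\ref{main:lift}) is necessary. In them, let $S\subseteq[\omega_2]^\omega$ be a stationary family of nice sets that witnesses the failure of $\RP(\omega_2)$. Every stationary subset of $S$ reflects to a set of countable cofinality, whereas the lift $T\subseteq[\omega_3]^\omega$ does not reflect at all.

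Two questions are not settled here. We have not determined whether $\WRP(\omega_n)$ alone implies $\RP(\omega_n)$ when $n\geq3$. Nor have we proved that $\WRP$ implies $\RP(\lambda)$ for all regular $\lambda>\aleph_\omega$. By Corollary~\ref{cor:adequate}, it would be enough to extend the Thinning lemma to these cardinals.

\begin{thebibliography}{99}

\bibitem{dbv} B.~De Bondt and B.~Veli\v{c}kovi\'c, \emph{Adding cofinal countable sequences through multiple regular cardinals by ssp forcing}, arXiv:2510.24634 (2025).

\bibitem{fjz} Q.~Feng, T.~Jech, and J.~Zapletal, \emph{On the structure of stationary sets}, arXiv:math/0311514 (2003).

\bibitem{fm} M.~Foreman and M.~Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. \textbf{186} (2001), 271--300.

\bibitem{fms} M.~Foreman, M.~Magidor, and S.~Shelah, \emph{Martin's maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. (2) \textbf{127} (1988), 1--47.

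\bibitem{ft} M.~Foreman and S.~Todor\v{c}evi\'c, \emph{A new L\"owenheim--Skolem theorem}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1693--1715.

\bibitem{honzik} R.~Honzik, \emph{Compactness for small cardinals in mathematics: principles, consequences, and limitations}, arXiv:2510.27618 (2025).

\bibitem{kly} B.~K\"onig, P.~Larson, and Y.~Yoshinobu, \emph{Guessing clubs in the generalized club filter}, Fund. Math. \textbf{195} (2007), 177--189.

\bibitem{krueger} J.~Krueger, \emph{On the weak reflection principle}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5537--5576.

\bibitem{sakai-partial} H.~Sakai, \emph{Partial stationary reflection in $\mathcal{P}_{\omega_1}\omega_2$}, RIMS K\^oky\^uroku \textbf{1595} (2008).

\bibitem{sakai-ssr} H.~Sakai, \emph{Semistationary and stationary reflection}, J. Symbolic Logic \textbf{73} (2008), 181--192.

\bibitem{shelah} S.~Shelah, \emph{Cardinal arithmetic}, Oxford Logic Guides, vol.~29, Oxford University Press, 1994.

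\bibitem{shelah-sch} S.~Shelah, \emph{Reflection implies SCH}, Fund. Math. \textbf{198} (2008), 95--111.

\bibitem{usuba} T.~Usuba, \emph{Reflection principles for $\omega_2$ and the semi-stationary reflection principle}, J. Math. Soc. Japan \textbf{68} (2016), 1081--1098.

\bibitem{velickovic} B.~Veli\v{c}kovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. \textbf{94} (1992), 256--284.

\end{thebibliography}

\end{document}
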